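\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\oX}{\overline{\mathcal X}}
\newcommand{\uX}{\underline{\mathcal X}}
\newcommand{\oY}{\overline{\mathcal Y}}
\newcommand{\uY}{\underline{\mathcal Y}}
\newcommand{\oxi}{\overline{\xi}}
\newcommand{\uxi}{\underline{\xi}}
\newcommand{\oeta}{\overline{\eta}}
\newcommand{\ueta}{\underline{\eta}}

\title{\textbf{Occupation times of refracted L\'evy processes\\ with arbitrary jumps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

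\begin{document}
\maketitle

\begin{abstract}
A refracted L\'evy process is a solution of
\[
\ud U_t=\ud X_t-\delta\ind{U_t>b}\ud t ,
\]
where $X$ is a L\'evy process. For spectrally negative $X$ and $\delta>0$, Kyprianou, Pardo and P\'erez computed the Laplace transform of the time that $U$ spends below $b$ before it leaves an interval. We treat an arbitrary real L\'evy process and an arbitrary $\delta\in\R$. We give a necessary and sufficient condition for existence and uniqueness of $U$, which always holds when $X$ has unbounded variation. Under this condition alone we determine the law of the occupation time up to a fixed time, up to infinity, and up to the exit time from an interval or a half-line. In particular we prove a factorisation conjectured by Wu and Zhou.
\end{abstract}

\section{Introduction and main results}

Let $X=(X_t,t\ge0)$ be a real L\'evy process issued from the origin, with Gaussian coefficient $\sigma$, L\'evy measure $\Pi$ and characteristic exponent $\Psi$, so that $\e[\ee^{i\lambda X_t}]=\ee^{-t\Psi(\lambda)}$. We work in the usual augmentation of its filtration and impose nothing on its jumps. When $X$ has bounded variation, $d$ denotes its drift. By convention a compound Poisson process has no drift, and the zero process counts as one.

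Fix $b,\delta\in\R$ and put $Y_t=X_t-\delta t$. The refracted process issued from $x$ is the solution of
\begin{equation}\label{SDE}
U_t=x+X_t-\delta\int_0^t\ind{U_s>b}\ud s,\qquad t\ge0,
\end{equation}
and we write $\p_x$, $\e_x$ to indicate the starting point. It moves like $X$ below $b$ and like $Y$ above $b$. In risk theory $U$ is a surplus from which dividends are paid above a threshold, and Parisian ruin is governed by the occupation time
\[
A_t=\int_0^t\ind{U_s\le b}\ud s .
\]
We study $A$ at fixed times, at infinity, and at
\[
\rho=\inf\{t\ge0:U_t\notin[a,c]\},\qquad -\infty\le a<b<c\le\infty .
\]

For spectrally negative $X$ and $\delta>0$, the process $U$ was constructed by Kyprianou and Loeffen \cite{KL}, and $\e_b[\ee^{-\theta A_\rho}]$ was computed by Kyprianou, Pardo and P\'erez \cite[Theorem 1]{KPP}. Renaud \cite{R} found the joint transform with $\rho$ for every starting point, Li and Zhou \cite{LZ} treated weighted occupation times, and Landriault et al.\ \cite{LLL} treated fixed horizons. Further extensions are in \cite{NY,SW}. All these works use scale functions, and so exclude jumps in one direction.

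Much less is known when $X$ jumps in both directions. For $\delta=0$ see \cite{WZY}. Wu and Zhou \cite{WZ,ZW} considered $A$ and $U$ at an independent exponential time, without exit barriers, for jump diffusions whose jumps have rational Laplace transforms. They conjectured that their formulae for the law of $U$ hold for all L\'evy processes, and noted in \cite{ZW2} that even the existence of $U$ was open. Noba, P\'erez and Yamazaki \cite{NPY} take well-posedness as an assumption. For $\delta>0$ they list as known the cases where $\sigma>0$, where $\Pi$ is finite on one half-line, and where $X$ has bounded variation (with a modified drift at $b$ if $0\le d\le\delta$). Symmetric stable noise of index greater than one is covered by \cite{Pi}.

We begin by settling well-posedness. Say that a L\'evy process $Z$ \emph{starts in} a set $S$ if, almost surely, $Z_t\in S$ for all sufficiently small $t>0$. Consider the following two obstructions.
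\begin{itemize}
\item[(O1)] $X$ has bounded variation with $d>0$, and $Y$ starts in $(-\infty,0]$.
\item[(O2)] $X$ starts in $(-\infty,0]$, and $Y$ starts in $(0,\infty)$.
\end{itemize}
Our only hypothesis is
\[
(\mathbf H)\qquad\text{neither (O1) nor (O2) holds.}
\]
If $X$ has unbounded variation, $(\mathbf H)$ holds for every $\delta\in\R$; see (F1) in Section \ref{clocks}. If $X$ has bounded variation, it holds when $d(d-\delta)>0$ and fails when $d(d-\delta)<0$. The borderline cases are decided by Bertoin's integral test \cite{B}. In the setting of \cite{KL,KPP}, $(\mathbf H)$ is exactly the hypothesis made there.

\begin{theorem}\label{T1}
Assume $(\mathbf H)$ and let $x\in\R$. For almost every path of $X$, equation \eqref{SDE} has exactly one solution. This solution is adapted and strong Markov. It spends zero time at $b$ unless $X$ has bounded variation and $d=0$.

Conversely, let $x=b$. Under {\rm(O1)}, with positive probability \eqref{SDE} has no solution. Under {\rm(O2)}, it has two adapted solutions which differ almost surely.
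\end{theorem}

The role of the scale functions will be played by Wiener--Hopf factors. Throughout, $\xi$ and $\eta$ are \emph{independent} processes distributed as $X$ and $Y$. Upper and lower bars denote running suprema and infima, and
\[
\tau(y)=\inf\{s\ge0:\xi_s>y\},\qquad \kappa(y)=\inf\{t\ge0:\eta_t\le y\}.
\]
Fix $q>0$ and $\theta\ge0$, and set $p=q+\theta$ and $\Lambda_t=qt+\theta A_t$. Let $\ex_p,\ex_q$ be exponential times of rates $p,q$, independent of each other and of everything else, and put
\[
V=\oxi_{\ex_p}+\ueta_{\ex_q}.
\]
We identify kernels with the operators they define, and discounted quantities vanish at infinite times. Let
\begin{align*}
\oX f(x)&=\e\big[f(x+\oxi_{\ex_p})\big],&
\uX f(x)&=\e\big[f(x+\uxi_{\ex_p})\big],\\
\oY f(x)&=\e\big[f(x+\oeta_{\ex_q})\big],&
\uY f(x)&=\e\big[f(x+\ueta_{\ex_q})\big],\\
P^+f(x)&=\e\big[\ee^{-p\tau(b-x)}f(x+\xi_{\tau(b-x)})\big],&
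P^-f(x)&=\e\big[\ee^{-q\kappa(b-x)}f(x+\eta_{\kappa(b-x)})\big].
\end{align*}

\begin{theorem}\label{T2}
Assume $(\mathbf H)$ and let $x\in\R$.
\begin{itemize}
\item[(i)] For Lebesgue almost every pair $0<s<t$, and for every such pair if $X$ has unbounded variation,
\begin{equation}\label{law}
\p_x(A_t\le s)=\p\big(x+\oxi_s+\ueta_{t-s}>b\big).
\end{equation}
\item[(ii)] The kernel $Rf(x)=\e_x\big[\int_0^\infty\ee^{-\Lambda_t}f(U_t)\ud t\big]$ is given by
\begin{equation}\label{res}
R=\frac1q\,\uY P^+\oY+\frac1p\,\oX P^-\uX .
\end{equation}
The two terms are its restrictions to $(b,\infty)$ and $(-\infty,b]$. For $\lambda\ge0$,
\begin{align}
\e_x\big[\ee^{-\theta A_{\ex_q}-\lambda U_{\ex_q}};U_{\ex_q}>b\big]
&=\frac{\e[\ee^{-\lambda\oeta_{\ex_q}}]}{\e[\ee^{-\lambda\oxi_{\ex_p}}]}\,
\e\big[\ee^{-\lambda(x+V)};x+V>b\big],\label{up}\\
\e_x\big[\ee^{-\theta A_{\ex_q}+\lambda U_{\ex_q}};U_{\ex_q}\le b\big]
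&=\frac qp\,\frac{\e[\ee^{\lambda\uxi_{\ex_p}}]}{\e[\ee^{\lambda\ueta_{\ex_q}}]}\,
\e\big[\ee^{\lambda(x+V)};x+V\le b\big].\label{down}
\end{align}
\end{itemize}
\end{theorem}

We now come to the exit problem, that is, to the kernel
\[
Kf(x)=\e_x\big[\ee^{-q\rho-\theta A_\rho}f(U_\rho)\big].
\]
Let $\zeta=\inf\{t\ge0:(U_t-b)(U_0-b)\le0\}$ be the first time that $U$ reaches or crosses $b$, and put
\[
Jf(x)=\e_x\big[\ee^{-\Lambda_\zeta}f(U_\zeta)\big],\qquad
Gf(x)=\e_x\big[\ee^{-\Lambda_\rho}f(U_\rho);\rho<\zeta\big].
\]
No refraction occurs before $\zeta$. Thus $J$ and $G$ are ordinary one-sided and two-sided exit kernels: those of $X$ discounted at rate $p$ if $x<b$, and those of $Y$ discounted at rate $q$ if $x>b$. Jumps over $b$ and creeping through $b$ are described by
\[
N(y,\ud z)=\big(\ind{y\le b<z}+\ind{z<b\le y}\big)\Pi(\ud z-y),\qquad
k_+=\uY P^+\ind{b},\qquad k_-=\oX P^-\ind{b}.
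\]
Finally, let $\mathcal G_+$ be the set of $g\ge0$ such that $\eta_g=\ueta_g$, the time $g^*=\inf\{t>g:\eta_t-\eta_g>c-b\}$ is finite, and $\eta>\eta_g$ on $(g,g^*]$. Let $\mathcal G_-$ be the set of $g\ge0$ such that $\xi_g=\oxi_g$, the time $g_*=\inf\{s>g:\xi_s-\xi_g<a-b\}$ is finite, and $\xi<\xi_g$ on $(g,g_*]$. Put
\[
n_+(f)=\e\sum_{g\in\mathcal G_+}\ee^{-qg^*}f(b+\eta_{g^*}-\eta_g),\qquad
n_-(f)=\e\sum_{g\in\mathcal G_-}\ee^{-pg_*}f(b+\xi_{g_*}-\xi_g).
\]
Up to normalisation, these are first passage laws under the excursion measures of $Y$ from its infimum and of $X$ from its supremum, restricted to excursions which start continuously. Define
\begin{equation}\label{M}
Mf=Gf+RNGf+n_+(f)\,k_++n_-(f)\,k_- .
\end{equation}
By \eqref{res}, $M$ is built from quantities which concern $X$ alone or $Y$ alone.

\begin{theorem}\label{T3}
Assume $(\mathbf H)$ and let $-\infty\le a<b<c\le\infty$. On the space of bounded Borel functions, $M$ is bounded, $\Id+MJ$ is invertible, and
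\begin{equation}\label{exit}
K=(\Id+MJ)^{-1}M=(1-r^2)\sum_{j\ge0}\big(r^2\,\Id-(1-r^2)MJ\big)^jM .
\end{equation}
Here $r\in(0,1)$ is any number with $r\ge J1(a)\vee J1(c)$, where $J1(\pm\infty)=0$; such numbers always exist. The sum of the first $n$ terms differs from $K$ by at most $\big(1+\frac{3n}{1-r}\big)r^n$ in operator norm.
\end{theorem}

The first corollary gives the four functionals of \cite{KPP}, and the weighted occupation times of \cite{LZ}, for a general driving process.

\begin{corollary}\label{C1}
Assume $(\mathbf H)$ and let $x\in\R$.
\begin{itemize}
\item[(i)] Let $\theta>0$ and $F(x)=\p(x+V\le b)$. Then $\e_x[\ee^{-\theta A_\rho}]=1-\lim_{q\downarrow0}(F-KF)(x)$.
\item[(ii)] Under $\p_x$, the total occupation time $A_\infty$ has the law of $\tau(b-x-\ueta_\infty)$, where $\tau(\infty)=\infty$.
\item[(iii)] Let $\omega,f\ge0$ be bounded Borel functions. Take $\theta=0$ and $q>\sup\omega$, and put $R_\omega u=(R-KR)\big((q-\omega)u\big)$. Then
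\[
\e_x\Big[\ee^{-\int_0^\rho\omega(U_s)\ud s}f(U_\rho);\rho<\infty\Big]=\sum_{j\ge0}R_\omega^jKf(x).
\]
\end{itemize}
\end{corollary}

The second corollary describes cases in which the inverse in \eqref{exit} is finite dimensional.

\begin{corollary}\label{C2}
Assume $(\mathbf H)$, and let $a$ and $c$ be finite.
\begin{itemize}
\item[(i)] Suppose that on $(0,\infty)$ the measure $\Pi$ has a density $\pi$ whose translates $\pi(y+\cdot)$, $y\ge0$, span a space of dimension $m<\infty$, as for phase-type jumps. The negative jumps are arbitrary. Then \eqref{exit} reduces to a non-singular linear system of size at most $2m+2$.
\item[(ii)] Suppose that $X$ is spectrally negative, with $d>0\vee\delta$ in the bounded variation case. Let $W,Z$ be the $p$-scale functions of $X$, let $\WW$ be the $q$-scale function of $Y$, and let $\varphi>0$ solve $\log\e[\ee^{\varphi Y_1}]=q$. Put
\begin{gather*}
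w(y)=\frac{\WW(c-b-y)}{\WW(c-b)},\qquad h_+(z)=\frac{W(z+b-a)}{W(b-a)},\\
h_-(z)=Z(z+b-a)-Z(b-a)h_+(z),\qquad
\langle u\rangle=\int_0^\infty\!\!\int_{(-\infty,0)}u(y,z)\,\Pi(\ud z-y)\,\ud y .
\end{gather*}
Then
\begin{equation}\label{SN}
\e_b\big[\ee^{-q\rho-\theta A_\rho}\big]=
\frac{\dfrac1{\WW(c-b)}-\dfrac{\sigma^2}2h_-'(0)+\big\langle w(y)h_-(z)\big\rangle}
{\dfrac q\varphi+\dfrac{\sigma^2}2\Big(\dfrac{\WW'(c-b)}{\WW(c-b)}+h_+'(0)-\varphi\Big)+\big\langle\ee^{-\varphi y}-w(y)h_+(z)\big\rangle}.
\end{equation}
\end{itemize}
\end{corollary}

Part (ii) is included to show that Theorem \ref{T3} contains \cite[Theorem 1]{KPP}, which is the limit of \eqref{SN} as $q\downarrow0$. (In the first arXiv version of \cite{KPP}, the integral in the numerator is restricted to $z>a-b$. This omits the jumps from above $b$ to below $a$, and the case $\theta=0$ shows that the restriction must be dropped.) For general jumps, \eqref{exit} is a series and not a closed formula. This is already the state of affairs for $\delta=\theta=0$, where the problem is the two-sided exit problem for a L\'evy process; see \cite{KK}.

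Taking $\theta=\lambda=0$ in \eqref{down} gives $\p_x(U_{\ex_q}\le b)=\p(x+V\le b)$. Up to the convention at the point $b$, the Fourier transform of this identity in $x$ is Conjecture 1 of \cite{WZ}. For $\theta=0$ and general $\lambda$, \eqref{up} and \eqref{down} are the Laplace transforms of the formulae conjectured in \cite{ZW,ZW2}. Identity \eqref{law} extends the Sparre Andersen identity. For example, if $X$ is a Cauchy process and $x=b$, it shows that $A_t/t$ has the law of $|\ueta_1|/(\oxi_1+|\ueta_1|)$, whatever the value of $\delta$.

The proof in \cite{KPP} uses excursions from $b$ and approximation by processes of bounded variation. A general L\'evy process need not hit points, and we argue differently. The increments made below $b$ and those made above $b$ form two independent L\'evy processes, and the time allotted to each can be read off from the supremum of the first and the infimum of the second. For $\delta=0$ this splitting is due to Doney \cite{D}; see also Kallenberg \cite{Ka}. Allocation of time by running extrema is familiar from bandit problems \cite{KM}, and Wiener--Hopf factors of two different random walks were combined by Kemperman \cite{Ke}. The passage from uniqueness in law to pathwise uniqueness by ordering solutions is also classical; see \cite{Pi}.

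Section \ref{clocks} establishes the representation just described. Sections \ref{S1}, \ref{S2} and \ref{S3} prove the three theorems, and Section \ref{S4} proves the corollaries. By translation we take $b=0$ from now on.

\section{Two independent clocks}\label{clocks}

We use the following classical facts about a L\'evy process $Z$.
\begin{itemize}
\item[(F1)] If $Z$ has unbounded variation, it starts neither in $(-\infty,0]$ nor in $[0,\infty)$. If it has bounded variation, $Z_t/t$ tends almost surely to its drift as $t\downarrow0$ \cite[Theorems 47.1 and 43.20]{S}.
\item[(F2)] $Z_{\ex_q}-\underline Z_{\ex_q}$ is independent of $\underline Z_{\ex_q}$ and has the law of $\overline Z_{\ex_q}$. This law is infinitely divisible on $[0,\infty)$, with zero drift \cite[Section 45]{S}.
\item[(F3)] An infinitely divisible law with a Gaussian part or an infinite L\'evy measure has no atoms \cite[Theorem 27.4]{S}.
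\item[(F4)] If $Z$ has bounded variation and positive drift, then for every $y\ge0$ it has positive probability of passing above $y$ and being equal to $y$ at the first passage time \cite[Section 7.5]{K}.
\end{itemize}

In this section $\chi$ is a predictable process with values in $\{0,1\}$, and we write $B_t=\int_0^t\chi_u\ud u$ and $A_t=t-B_t$. We also put $A^{-1}_s=\inf\{t:A_t>s\}$, and define $B^{-1}$ likewise.

\begin{lemma}\label{Lsplit}
On an extension of the probability space there are independent processes $\xi$ and $\eta$, distributed as $X$ and $Y$, such that almost surely
\[
X_t-\delta B_t=\xi_{A_t}+\eta_{B_t},\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
Let $I_t=\int_0^t(1-\chi_u)\ud X_u$ and $I'_t=\int_0^t\chi_u\ud X_u$. By the L\'evy--It\^o decomposition, $I$ is almost surely constant on every interval where $A$ is constant. Stopped at $A^{-1}_s$, it is the sum of a bounded drift term, an $L^2$-bounded martingale and finitely many jumps. Hence $I_\infty$ exists on $\{A_\infty<\infty\}$. The same holds for $I'$ and $B$. Take independent copies $X',X''$ of $X$, independent of $X$, and define the c\`adl\`ag processes
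\[
\xi_s=I_{A^{-1}_s}+X'_{(s-A_\infty)^+},\qquad \xi'_t=I'_{B^{-1}_t}+X''_{(t-B_\infty)^+}.
\]
Then $X_t=\xi_{A_t}+\xi'_{B_t}$.

Let $f=\sum_j\lambda_j\mathbf 1_{[0,s_j]}$ and $g=\sum_j\mu_j\mathbf 1_{[0,t_j]}$ be finite sums, and let $h=f(A)(1-\chi)+g(B)\chi$. By It\^o's formula,
\[
\mathcal E_t=\exp\Big\{i\int_0^th_u\ud X_u+\int_0^t\Psi(h_u)\ud u\Big\}
\]
is a local martingale. It is bounded, because
\[
\int_0^t\Psi(h_u)\ud u=\int_0^{A_t}\Psi(f(u))\ud u+\int_0^{B_t}\Psi(g(u))\ud u .
\]
Integrating out $X'$ and $X''$ gives
\[
\e\Big[\exp\Big\{i\sum_j\lambda_j\xi_{s_j}+i\sum_j\mu_j\xi'_{t_j}\Big\}\,\Big|\,X\Big]
=\mathcal E_\infty\exp\Big\{-\int_0^\infty\big(\Psi(f(u))+\Psi(g(u))\big)\ud u\Big\}.
\]
Since $\e[\mathcal E_\infty]=1$, the processes $\xi$ and $\xi'$ are independent copies of $X$. Take $\eta_t=\xi'_t-\delta t$.
\end{proof}

\begin{lemma}\label{Latom}
If {\rm(O2)} fails and $Y$ is not compound Poisson, then $V$ has no atoms. If $X$ has unbounded variation, then $\oxi_s$ has no atoms for any $s>0$.
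\end{lemma}

\begin{proof}
If $X$ does not start in $(-\infty,0]$, then $\oxi_{\ex_p}>0$ almost surely, by Blumenthal's law. By (F2) its L\'evy measure is infinite, and by (F3) it has no atoms. In the same way, $\ueta_{\ex_q}$ has no atoms if $Y$ does not start in $[0,\infty)$.

As (O2) fails, it remains to exclude that $Y$ starts in $[0,\infty)$ but not in $(0,\infty)$. In that case $Y$ has zeros at arbitrarily small positive times, and $\p(\inf_{[u,v]}Y=0)>0$ for some rationals $0<u<v$. Since $\inf_{[u,v]}Y-Y_u$ is independent of $Y_u$, the law of $Y_u$ has an atom. Thus $\sigma=0$ and $\Pi$ is finite. But then $Y$ is initially linear with non-zero slope, a contradiction.

If $X$ has unbounded variation, then $\xi_\varepsilon$, and hence $\sup_{[\varepsilon,s]}\xi$, has no atoms. So for $y>0$ we have $\p(\oxi_s=y)\le\p(\oxi_\varepsilon\ge y)$, which tends to $0$ with $\varepsilon$. Also $\p(\oxi_s=0)=0$ by (F1).
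\end{proof}

Call $U=x+X-\delta B$ \emph{admissible} if, almost surely,
\[
\ind{U_t>0}\le\chi_t\le\ind{U_t\ge0}\qquad\text{for almost every }t,
\]
with equality on the left when $Y$ is compound Poisson. Every adapted solution of \eqref{SDE} is admissible, with $\chi_t=\ind{U_{t-}>0}$. Let
\[
\alpha_t=B^{-1}_t-t,\qquad \beta_s=A^{-1}_s-s .
\]
These processes are non-decreasing and right-continuous, with values in $[0,\infty]$. Each gives the reading of one clock when the other passes a given value. By Lemma \ref{Lsplit}, whenever they are finite,
\begin{equation}\label{tc}
U_{t+\alpha_t}=x+\xi_{\alpha_t}+\eta_t,\qquad U_{s+\beta_s}=x+\xi_s+\eta_{\beta_s}.
\end{equation}

\begin{lemma}\label{Lmain}
Suppose that {\rm(O2)} fails and that $U$ is admissible. Put $D(s,t)=x+\oxi_s+\ueta_t$. Almost surely:
\begin{itemize}
\item[(i)] for all $s,t\ge0$, $A_{s+t}>s$ implies $D(s,t)\le0$, and $A_{s+t}<s$ implies $D(s,t)\ge0$;
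\item[(ii)] for almost every $(s,t)$, we have $A_{s+t}\ne s$, and $A_{s+t}<s$ if and only if $D(s,t)>0$;
\item[(iii)] $\alpha_t=\tau(-x-\ueta_t)$ for almost every $t$, and $\beta_s=\kappa(-x-\oxi_s)$ for almost every $s$.
\end{itemize}
Moreover, for every Borel function $f\ge0$,
\begin{equation}\label{halves}
\e\int_0^\infty\ee^{-\Lambda_u}f(U_u)\ud B_u=\frac1q\,\uY P^+\oY f(x),\qquad
\e\int_0^\infty\ee^{-\Lambda_u}f(U_u)\ud A_u=\frac1p\,\oX P^-\uX f(x).
\end{equation}
\end{lemma}

\begin{proof}
(i) Suppose that $A_{s+t}>s$. Then $B_u<t$ for $u\le s+t$. For $\ud A$-almost every such $u$ we therefore have
\[
x+\xi_{A_u}+\ueta_t\le U_u\le0 .
\]
The image of $\ud A$ under $A$ is Lebesgue measure. Hence $x+\xi_v+\ueta_t\le0$ for almost every $v<A_{s+t}$, and then for every $v<A_{s+t}$ by right-continuity. Thus $D(s,t)\le0$. If $A_{s+t}<s$, then $B_{s+t}>t$, and the same argument gives
\begin{equation}\label{weak}
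x+\oxi_s+\eta_v\ge0\qquad\text{for almost every }v<B_{s+t}.
\end{equation}
Hence $D(s,t)\ge0$.

(ii) The set $\{(s,t):A_{s+t}=s\}$ is a Lipschitz curve, so it is Lebesgue null. If $Y$ is not compound Poisson, then $\{D=0\}$ is almost surely null by Lemma \ref{Latom} and Fubini's theorem, and (ii) follows from (i). If $Y$ is compound Poisson, then $U>0$ holds $\ud B$-almost everywhere, so the inequality in \eqref{weak} is strict. As $\eta$ is a right-continuous step function, $A_{s+t}<s$ now implies $D(s,t)>0$, and (ii) follows again.

(iii) We have $A_{s+t}<s$ if and only if $s>\alpha_t$. On the other hand, $D(s,t)>0$ holds for $s>\tau(-x-\ueta_t)$ and fails for $s<\tau(-x-\ueta_t)$. So the first assertion follows from (ii). Likewise $\beta_s=\inf\{t:\ueta_t\le-x-\oxi_s\}$ for almost every $s$. For each $y$, quasi-left-continuity gives $\inf\{t:\ueta_t\le y\}=\kappa(y)$ almost surely. The second assertion follows by independence and Fubini's theorem.

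Finally, $\Lambda=pA+qB$. By a change of variable and \eqref{tc}, the first expectation in \eqref{halves} equals
\[
\e\int_0^\infty\ee^{-qt-p\alpha_t}f\big(x+\ueta_t+\xi_{\alpha_t}+(\eta_t-\ueta_t)\big)\ud t .
\]
By (iii), (F2) and the independence of $\xi$ and $\eta$, this is $q^{-1}\uY P^+\oY f(x)$. The second identity follows in the same way from the formula for $\beta$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S1}

\begin{lemma}\label{Lzero}
Let $U_t=x+X_t-\delta\int_0^th_s\ud s$ be adapted, with $0\le h\le1$. If $X$ has unbounded variation, then $U$ almost surely spends zero time at $0$. If $X$ has bounded variation, then $\delta h_t=d$ for almost every $t$ such that $U_t=0$.
\end{lemma}

\begin{proof}
The occupation density formula and the Meyer--Tanaka formula \cite[Section IV.7]{Pr}, applied to the semimartingales $U$ and $-U$, give
\[
\sigma^2\int_0^t\ind{U_s=0}\ud s=0,\qquad C_t:=\sum_{s\le t}\ind{U_{s-}=0}(1\wedge|\Delta X_s|)<\infty .
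\]
The first identity settles the case $\sigma>0$. With $t_n=\inf\{t:C_t>n\}$, the compensation formula gives
\[
n+1\ge\e\Big[\int_0^{t_n}\ind{U_s=0}\ud s\Big]\int(1\wedge|z|)\Pi(\ud z).
\]
As $t_n\uparrow\infty$, this settles the remaining case of unbounded variation.

In the bounded variation case, the sum of the jumps has derivative zero almost everywhere, so $U'=d-\delta h$ almost everywhere. This derivative vanishes at each non-isolated zero of $U$ where it exists.
\end{proof}

Lemma \ref{Lzero} proves the assertion about the time spent at $b$. The case $\delta=0$ of the theorem is trivial. Note that (O1) forces $\delta\ge d>0$, and that (O2) forces $\delta<0$.

\medskip\noindent\textbf{The case $\delta>0$.}
For a fixed path of $X$, consider the relaxed equation
\begin{equation}\label{relax}
U_t=x+X_t-\delta\int_0^th_s\ud s,\qquad \ind{U_t>0}\le h_t\le\ind{U_t\ge0}\quad\text{for almost every }t.
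\end{equation}
It has at most one solution. Indeed, for two solutions, $(U-\widetilde U)^2$ is absolutely continuous with derivative $-2\delta(U-\widetilde U)(h-\widetilde h)\le0$.

To construct a solution, let $f_n(y)=(ny)^+\wedge1$ and let $U^n$ solve the Lipschitz equation $U^n_t=x+X_t-\delta\int_0^tf_n(U^n_s)\ud s$. Whenever $U^n-U^m>1/n$, we have $U^m\le0$ or $U^n>1/n$, and so $f_n(U^n)\ge f_m(U^m)$. Hence $U^n-U^m\le1/n$ at all times, and $U^n$ converges uniformly to some $U$. Fatou's lemma, applied on each time interval, shows that $U$ solves \eqref{relax}. It is a measurable and non-anticipating function of $(x,X)$. By uniqueness it has the flow property, so it is strong Markov.

Any solution of \eqref{SDE} solves \eqref{relax}. It therefore remains to decide whether $h=0$ almost everywhere on $\{U=0\}$.

Assume $(\mathbf H)$. By Lemma \ref{Lzero}, the answer is yes unless $X$ has bounded variation and $0<d\le\delta$. If $0<d<\delta$, then (O1) holds by (F1). So let $d=\delta$. Then $Y$ does not start in $(-\infty,0]$. In particular it is not compound Poisson, and $\oeta_{\ex_q}>0$ almost surely. By Lemma \ref{Lzero}, $h=\ind{U\ge0}$ almost everywhere, so $U$ is admissible with $\chi_t=\ind{U_{t-}\ge0}$. As $P^+$ is carried by $[0,\infty)$, \eqref{halves} gives
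\[
\e\int_0^\infty\ee^{-\Lambda_u}\ind{U_u=0}\ud u=\frac1q\,\uY P^+\oY\ind{0}(x)=0 .
\]
Thus $U$ spends zero time at $0$ and solves \eqref{SDE}.

Now assume (O1), let $x=0$, and suppose that $U$ solves \eqref{SDE} almost surely. Then $U$ is admissible with $\chi_t=\ind{U_{t-}>0}$, and the first identity in \eqref{halves} with $f=\ind{0}$ reads
\[
0=\frac1q\,k_+(0)\,\p(\oeta_{\ex_q}=0).
\]
But $k_+(0)>0$ by (F4), and $\p(\oeta_{\ex_q}=0)>0$ because $Y$ starts in $(-\infty,0]$. This is a contradiction.

\medskip\noindent\textbf{The case $\delta<0$.}
For a fixed path of $X$, the maps
\[
u\mapsto x+X+|\delta|\int_0^\cdot\ind{u_s>0}\ud s,\qquad u\mapsto x+X+|\delta|\int_0^\cdot\ind{u_s\ge0}\ud s
\]
preserve order. The iterates of the first, started from $x+X$, increase to a limit $U^{\min}$. The iterates of the second, started from $x+Y$, decrease to a limit $U^{\max}$. Both limits are fixed points, because $\ind{y>0}$ is left-continuous in $y$ and $\ind{y\ge0}$ is right-continuous. Both are measurable and non-anticipating. Thus $U^{\min}$ solves \eqref{SDE}, and by induction every solution lies between $U^{\min}$ and $U^{\max}$. Shifts and concatenations of solutions are solutions, so the minimal solution has the flow property and is strong Markov.

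Assume $(\mathbf H)$. If $Y$ is compound Poisson, then between jumps \eqref{SDE} reads $u'=\delta\ind{u\le0}$, which has a unique solution from every point. Otherwise $U^{\min}$ and $U^{\max}$ are both admissible. Let $A^{\min}\ge A^{\max}$ be their clocks. By Lemma \ref{Lmain}(ii), for almost every $t$,
\[
\e[A^{\min}_t]=\int_0^t\p\big(x+\oxi_s+\ueta_{t-s}\le0\big)\ud s=\e[A^{\max}_t].
\]
By continuity the two clocks agree almost surely at all times. Hence $U^{\min}=U^{\max}$.

Now assume (O2) and let $x=0$. Then $U^{\min}=X$ on an initial time interval. The stopping time $T=\inf\{t>0:Y_t\le0\}$ is positive. Following $Y$ on $[0,T]$, and afterwards the minimal solution issued from $Y_T$, gives a second adapted solution. \hfill$\square$

\section{Proof of Theorem \ref{T2}}\label{S2}

By Theorem \ref{T1}, Lemma \ref{Lmain} applies to $U$. Its part (ii) gives \eqref{law} almost everywhere.

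Suppose that $X$ has unbounded variation, fix $t$, and let $\phi(s)$ be the right-hand side of \eqref{law}. By Lemma \ref{Latom}, $\p(D(s,t-s)=0)=0$ for $0<s<t$. Since $\oxi$ and $\ueta$ have no fixed discontinuities, $\phi$ is continuous on $(0,t)$. By Lemma \ref{Lmain}(i),
\[
\p_x(A_t<s)\le\phi(s)\le\p_x(A_t\le s),\qquad 0<s<t .
\]
Taking limits from the right in the first inequality proves \eqref{law} for every $s$.

Formula \eqref{res} is \eqref{halves}. The strong Markov property at $\tau(y)$ gives, for every real $y$,
\[
\e\big[\ee^{-\lambda\oxi_{\ex_p}};\oxi_{\ex_p}>y\big]
=\e\big[\ee^{-p\tau(y)-\lambda\xi_{\tau(y)}}\big]\,\e\big[\ee^{-\lambda\oxi_{\ex_p}}\big].
\]
Insert this, with $y=-x-\ueta_{\ex_q}$, in the first identity of \eqref{halves} for $f(z)=\ee^{-\lambda z}$. The result is \eqref{up}. The same argument at $\kappa(y)$ gives \eqref{down}. \hfill$\square$

\section{Proof of Theorem \ref{T3}}\label{S3}

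We let $U$ continue after its first exit, and count a new exit each time it has returned to or crossed $0$. Let $T_1=\rho$. Let $T_n'$ be the first time after $T_n$ at which $U$ reaches or crosses $0$, and let $T_{n+1}=\inf\{t\ge T_n':U_t\notin[a,c]\}$. The main step is to prove that, for bounded $f\ge0$,
\begin{equation}\label{count}
\e_x\sum_{n\ge1}\ee^{-\Lambda_{T_n}}f(U_{T_n})=Mf(x).
\end{equation}
We need one property of the sets $\mathcal G_\pm$, which we state for $\mathcal G_+$.

\begin{lemma}\label{Lexc}
The measure $n_+$ is finite, and for bounded Borel functions $f,u\ge0$,
\[
\e\sum_{g\in\mathcal G_+}\ee^{-qg^*}f(\eta_{g^*}-\eta_g)\,u(\eta_g)=n_+(f)\,\e\big[u(\ueta_{\ex_q})\big].
\]
\end{lemma}

\begin{proof}
We may assume $c<\infty$. Let $t_0=0$ and $t_{j+1}=\inf\{t>t_j:|\eta_t-\eta_{t_j}|>c/3\}$. The intervals $(g,g^*]$, $g\in\mathcal G_+$, are disjoint, and each contains some $t_j$ with $j\ge1$. Hence $n_+(1)\le\sum_{j\ge1}\e[\ee^{-qt_1}]^j<\infty$.

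The identity is clear for $u=1$, so it suffices to take $u=\mathbf 1_{(-\infty,z)}$ with $z\le0$. Let $S=\inf\{t:\eta_t<z\}$. For $g\in\mathcal G_+$, the infimum of $\eta$ on $[0,g^*]$ is $\eta_g$, and $g^*>g$. So $\eta_g<z$ if and only if $g\ge S$. Moreover $\eta_S=\ueta_S$ on $\{S<\infty\}$. By the strong Markov property at $S$, the left-hand side equals $\e[\ee^{-qS}]\,n_+(f)=\p(\ueta_{\ex_q}<z)\,n_+(f)$.
\end{proof}

Consider the terms of \eqref{count} with $U_{T_n}\ge c$. The corresponding times are the first passage time above $c$ and, successively, the first passage times above $c$ after each return to $(-\infty,0]$. We call them \emph{upcrossing times}. For such a time $T$, let
\[
\gamma=\sup\{t<T:U_t\le0\}.
\]
If this set is not empty, then $U>0$ on $(\gamma,T]$, $U_\gamma\ge0$, and $T=\inf\{t\ge\gamma:U_t>c\}$. There are three cases.

\medskip\noindent\emph{No earlier visit to $(-\infty,0]$.} This occurs exactly when $x>0$ and $T=\rho<\zeta$. The contribution is $\ind{x>0}Gf(x)$.

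\medskip\noindent\emph{Entrance by a jump: $U_\gamma>0$.} Then $U_{\gamma-}\le0<U_\gamma$. Conversely, let $\gamma$ be a time with $U_{\gamma-}\le0<U_\gamma$, after which $U$ passes above $c$ before it returns to $(-\infty,0]$. It arises from an upcrossing time in the manner above, unless $U_{\gamma-}=0$ and $U>0$ on $[v,\gamma)$ for some rational $v<\gamma$.

This exception does not occur. For fixed $v$, the set $\{t>v:U_{t-}=0,\ U>0\text{ on }[v,t)\}$ is predictable and Lebesgue null. By the compensation formula it almost surely contains no jump time of $X$.

The strong Markov property at the jump times and the compensation formula now show that the contribution is
\[
\int_{(-\infty,0]}R(x,\ud y)\int_{(0,\infty)}\Pi(\ud z-y)\,Gf(z).
\]

\medskip\noindent\emph{Continuous entrance: $U_\gamma=0$.} These $\gamma$ are exactly the zeros of $U$ after which $U$ stays positive until it passes above $c$. For $g\in\mathcal G_+$ write $\tau_g=\tau(-x-\eta_g)$. We claim that $\gamma\mapsto g=B_\gamma$ is almost surely a bijection from these zeros onto
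\begin{equation}\label{set}
\big\{g\in\mathcal G_+:\ \tau_g<\infty,\ x+\eta_g+\xi_{\tau_g}=0\big\},
\end{equation}
and that under it
\begin{equation}\label{corr}
A_T=\tau_g,\qquad B_T=g^*,\qquad U_T=\eta_{g^*}-\eta_g .
\end{equation}

Let $\gamma$ be given. For some $\varepsilon>0$ we have $U>0$ on $(\gamma,T+\varepsilon)$, so $A$ is constant there. Thus, for $g\le t<g+T-\gamma+\varepsilon$,
\[
\alpha_t=A_\gamma,\qquad U_{t+A_\gamma}=\eta_t-\eta_g .
\]
By Lemma \ref{Lmain}(iii), $A_\gamma=\tau(-x-\ueta_t)$ for almost every such $t$. As $\xi_{\tau(y)}\ge y$, we get
\[
x+\xi_{A_\gamma}+\ueta_t\ \ge\ 0=U_\gamma=x+\xi_{A_\gamma}+\eta_g .
\]
Hence $\ueta_t=\ueta_g=\eta_g$ and $A_\gamma=\tau_g$. So $g$ belongs to \eqref{set}, $\gamma=g+\tau_g$, and \eqref{corr} holds.

Conversely, let $g$ belong to \eqref{set}. Then $\ueta=\eta_g$ on $[g,g^*+\varepsilon)$ for some $\varepsilon>0$. By Lemma \ref{Lmain}(iii) and right-continuity, $\alpha=\tau_g$ on this interval. By \eqref{tc}, $U_{t+\tau_g}=\eta_t-\eta_g$ there. So $\gamma=g+\tau_g$ is a zero of the required kind and $B_\gamma=g$. This proves the claim.

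Now condition on $\eta$ and apply Lemma \ref{Lexc} with $u(z)=P^+\ind{0}(x+z)$. The contribution is
\[
\e\sum_{g\in\mathcal G_+}\ee^{-qg^*}f(\eta_{g^*}-\eta_g)\,P^+\ind{0}(x+\eta_g)=n_+(f)\,k_+(x).
\]

\medskip
The terms with $U_{T_n}\le a$ are treated by the reflected argument. One takes $\gamma=\sup\{t<T:U_t\ge0\}$, exchanges the roles of $\xi$ and $\eta$, and uses $\beta_s=\kappa(-x-\oxi_s)$ and $\eta_{\kappa(y)}\le y$. They contribute
\[
\ind{x<0}Gf(x)+\int_{[0,\infty)}R(x,\ud y)\int_{(-\infty,0)}\Pi(\ud z-y)\,Gf(z)+n_-(f)\,k_-(x).
\]
Since $Gf(0)=0$, the contributions add up to \eqref{M}. This proves \eqref{count}.

It remains to recover $K$ from $M$. Let $Q=KJ$. The kernel $K$ is carried by $(-\infty,a]\cup[c,\infty)$. On this set $J1\le J1(a)\vee J1(c)$, by monotonicity of passage times, and this bound is less than $1$ by right-continuity of paths. Hence $\|Q\|\le r$. By the strong Markov property, the $n$-th term of \eqref{count} is $Q^{n-1}Kf(x)$. Therefore
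\[
M=(\Id-Q)^{-1}K,\qquad \Id+MJ=(\Id-Q)^{-1},
\]
which proves that $M$ is bounded and that $K=(\Id+MJ)^{-1}M$.

Let $L=r^2\,\Id-(1-r^2)MJ$. Then $(\Id-L)K=(1-r^2)M$, so
\[
K-(1-r^2)\sum_{j<n}L^jM=L^nK .
\]
Moreover
\[
L=(r^2\,\Id-Q)(\Id-Q)^{-1}=r\,\mu(Q/r),\qquad\text{where }\ \mu(z)=\frac{r-z}{1-rz}.
\]
The function $\mu$ is analytic for $|z|<1/r$. On the unit circle, $|\mu|=1$ and $|\mu'|\le(1+r)/(1-r)$. Write $\mu(z)^n=\sum_jc_jz^j$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\sum_{j\ge0}|c_j|\le1+\frac{\pi}{\sqrt6}\Big(\sum_{j\ge1}j^2|c_j|^2\Big)^{1/2}\le1+\frac{\pi}{\sqrt6}\,n\,\frac{1+r}{1-r}\le1+\frac{3n}{1-r}.
\]
As $\|Q/r\|\le1$ and $\|K\|\le1$, we conclude that $\|L^nK\|\le\big(1+\frac{3n}{1-r}\big)r^n$. \hfill$\square$

\section{Proofs of Corollaries \ref{C1} and \ref{C2}}\label{S4}

\noindent\textbf{Corollary \ref{C1}.} By the strong Markov property,
\begin{equation}\label{killed}
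\e_x\int_0^\rho\ee^{-\Lambda_t}f(U_t)\ud t=(R-KR)f(x).
\end{equation}
By \eqref{down}, $R\mathbf 1_{(-\infty,0]}=F/p$. Hence
\[
1-\e_x\big[\ee^{-\theta A_{\rho\wedge\ex_q}}\big]=\theta\,\e_x\int_0^\rho\ee^{-\Lambda_t}\ud A_t=\frac\theta p\,(F-KF)(x),
\]
and (i) follows by monotone convergence.

For (ii), let $t\to\infty$ in Lemma \ref{Lmain}(iii). On the left, $\alpha_t\uparrow A_\infty$. On the right, either $\ueta_t\to-\infty$ and $\tau(-x-\ueta_t)\to\infty$, or $\eta$ drifts to $+\infty$ or vanishes identically. In the last two cases $\ueta_t=\ueta_\infty$ for large $t$.

For (iii), write the weight as $\ee^{-q\rho}\exp\{\int_0^\rho(q-\omega(U_s))\ud s\}$ and expand the second exponential. By \eqref{killed} and the Markov property, the $j$-th term contributes $R_\omega^jKf(x)$. \hfill$\square$

\medskip\noindent\textbf{Corollary \ref{C2}(i).} Let $x\le c$. By \eqref{count} and the compensation formula, the restriction of $M(x,\cdot)$ to $[c,\infty)$ lies in the span of the unit mass at $c$ and the measures $\ind{z>c}\pi(z-y)\ud z$, $y\le c$. This span has dimension at most $m+1$. In the same way the measures $J(y,\cdot)$, $y\le a$, lie in a space of dimension at most $m+1$. So the measures $MJ(x,\cdot)$, $x\le c$, span a space of dimension at most $2m+2$.

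The function $v=Kf$ equals $f$ on $(c,\infty)$. On $(-\infty,c]$ it solves
\[
v+MJ(v\mathbf 1_{(-\infty,c]})=Mf-MJ(f\mathbf 1_{(c,\infty)}),
\]
an equation whose kernel has rank at most $2m+2$. To see that it is non-singular, suppose that $u$ is bounded, that $u=0$ on $(c,\infty)$, and that $u+MJu=0$ on $(-\infty,c]$. For $x>c$, \eqref{count} gives $Mf(x)=f(x)+JMf(x)$ for every bounded $f$. Hence $MJu(x)=J(u+MJu)(x)=0$. So $(\Id+MJ)u=0$ everywhere, and $u=0$. \hfill$\square$

\medskip\noindent\textbf{Corollary \ref{C2}(ii).} Let $\psi$ be the Laplace exponent of $X$, and let $\Phi>0$ solve $\psi(\Phi)=p$. We use the following standard identities; see \cite[Chapter 8]{K} and \cite{KKR}.
\begin{itemize}
\item $\oxi_{\ex_p}$ and $\oeta_{\ex_q}$ are exponential with rates $\Phi$ and $\varphi$. The law of $-\ueta_{\ex_q}$ is $\frac q\varphi\WW(\ud y)-q\WW(y)\ud y$, with Laplace transform $\frac q\varphi(\lambda-\varphi)/(\psi(\lambda)-\delta\lambda-q)$.
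\item Issued from $x>0$ and killed on reaching $(-\infty,0]$, the process $Y$ has $q$-resolvent density $\ee^{-\varphi y}\WW(x)-\WW(x-y)$. Also $J\ind{0}(x)=\frac{\sigma^2}2(\WW'(x)-\varphi\WW(x))$.
\item For $X$ issued from $z\le0$, $h_+(z)$ and $h_-(z)$ are the $p$-discounted probabilities of leaving $[a,0]$ upwards and downwards.
\end{itemize}
Put $\ell=\frac\varphi q\,\e[\ee^{\Phi\ueta_{\ex_q}}]$. The L\'evy--Khintchine formula gives
\begin{equation}\label{ell}
\frac1\ell=\frac q\varphi+\frac{\sigma^2}2\Phi+\big\langle\ee^{-\varphi y}(1-\ee^{\Phi z})\big\rangle .
\end{equation}
By \eqref{res}, $R(0,\ud y)=\ell\ee^{-\varphi y}\ud y$ on $[0,\infty)$, and the first two items give $k_-(0)=\sigma^2\Phi\ell/2$. The restriction of $M(0,\cdot)$ to $[c,\infty)$ is an atom at $c$. Splitting the time spent above $c$ at the upcrossing times gives
\[
R(0,(c,\infty))=M(0,\{c\})\,\WW(c)\int_c^\infty\ee^{-\varphi y}\ud y ,
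\]
so $M(0,\{c\})=\ell/\WW(c)$.

The measure $n_-$ is needed only if $\sigma>0$. In that case let $\nu$ be the It\^o measure of the excursions $\epsilon$ of $\xi-\oxi$, with local time $\oxi$. These excursions start continuously. Let $S_y$ be the first passage time of $y+\epsilon$ below $a$, and put $\nu_y(f)=\nu\big(\ee^{-pS_y}f(y+\epsilon_{S_y})\big)$. The compensation formula gives
\[
n_-(f)=\frac{\nu_0(f)}\Phi,\qquad Gf(z)=\int_z^0\frac{W(z-a)}{W(y-a)}\,\nu_y(f)\,\ud y,\quad a<z<0 .
\]
For $f$ bounded and continuous on $(-\infty,a]$, quasi-left-continuity and (F1) show that $\nu_y(f)\to\nu_0(f)$ as $y\uparrow0$. Hence $n_-(f)=-(Gf)'(0-)/\Phi$.

Let $v=K1$. For $z\le0$ we have $v(z)=h_-(z)+v(0)h_+(z)$ and $Jv(z)=v(0)\ee^{\Phi z}$. For $z<0$, optional stopping of $\ee^{\Phi X_t-pt}$ gives $G(\ee^{\Phi\,\cdot})(z)=\ee^{\Phi z}-h_+(z)$, and so
\[
G(1-Jv)(z)=v(z)-v(0)\ee^{\Phi z}.
\]
By Theorem \ref{T3}, $v(0)=M(1-Jv)(0)$, that is,
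\[
\frac{v(0)}\ell=\frac{1-Jv(c)}{\WW(c)}+\big\langle\ee^{-\varphi y}\big(v(z)-v(0)\ee^{\Phi z}\big)\big\rangle-\frac{\sigma^2}2\big(v'(0-)-\Phi v(0)\big).
\]
By the second item above,
\[
\frac{Jv(c)}{\WW(c)}=\big\langle(\ee^{-\varphi y}-w(y))\,v(z)\big\rangle+\frac{\sigma^2}2\Big(\frac{\WW'(c)}{\WW(c)}-\varphi\Big)v(0).
\]
Insert this and \eqref{ell} in the previous display. The terms containing $\Phi$ cancel, and solving for $v(0)$ gives \eqref{SN}. \hfill$\square$

\end{document}
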